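\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{{\rm i}}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\medbreak}

\title{Sharp Bounds on the Sample Complexity of Channel Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Viaud and Kontoyiannis determined the sample complexity $n^*(W,\epsilon)$ of a discrete memoryless channel $W$ up to a factor of two. We remove this factor for every channel whose cutoff rate is at most $1/5$ bit. For these channels $n^*(W,\epsilon)\sim\log(1/\epsilon)/\Gamma$, where $\Gamma=\max_{1/2\le\alpha<1}(1-\alpha)C_\alpha$ and $C_\alpha$ is the capacity of order $\alpha$. The bounds are nonasymptotic, and their constants depend neither on the channel nor on its alphabets. We reduce the factor at every cutoff rate below one bit. For arbitrary channels, we show that to first order the same formula overestimates $n^*$ by at most $\log_2(1/\epsilon)$, which is best possible. The proofs rest on a new lower bound on the error probability, which matches the random coding exponent down to an explicit rate, even when that rate lies below the critical rate. Some restriction is needed for exactness: the formula fails at a cutoff rate below $0.78$ bits, and an exact answer for all channels would give the Shannon capacity of every graph.
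\end{abstract}

\section{Introduction}

\subsection{Channels, codes and sample complexity}

Let $W$ be a discrete memoryless channel (DMC) with finite input and output alphabets $A$ and $B$, and write $W_x=W(\cdot|x)$. A {\em code} of blocklength $n$ consists of $M$ codewords $x^n(1),\ldots,x^n(M)$ and a decoder. We write $W_j$ for the output distribution on $B^n$ under message $j$, and $P_e$ for the average error probability. Viaud and Kontoyiannis~\cite{VK} introduced the {\em sample complexity}
$$n^*(W,\epsilon):=\min\{n\geq1:\text{ some code of blocklength $n$ has $P_e\le\epsilon$ and $M\ge1/\epsilon$}\}.$$
Let $C_\alpha$ be the Augustin--Csisz\'ar capacity of order $\alpha$, so that $C_{1/2}$ is the cutoff rate. Their main result~\cite[Theorem~4.1]{VK} is that every DMC with $C_{1/2}>0$ satisfies
\begin{equation}\label{eq:VK}
\frac{\log(1/\epsilon)-2\log2}{C_{1/2}}\le n^*(W,\epsilon)\le\frac{2\log(1/\epsilon)}{C_{1/2}}+1,\qquad0<\epsilon<1.
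\end{equation}

\noindent{\bf N.B.} Logarithms are natural unless a base is shown, and $h$ is the binary entropy in nats. We always assume $C_{1/2}>0$, and we abbreviate
$$L=\log(1/\epsilon),\qquad C=C_{1/2},\qquad c=C/\log2,\qquad\Delta(x)=\sqrt{(x+2)\log(x+2)}.$$
Thus $c$ is the cutoff rate in bits.

\subsection{Fundamental limits and earlier work}

For channels without zero-error capacity, \cite[Theorem~4.2]{VK} identifies $\limsup_{\epsilon\downarrow0}L/n^*$ with the fixed point $R_*$ of the reliability function, called the {\em Chernoff rate}, and shows that
\begin{equation}\label{eq:VK2}
\Gamma:=\max_{1/2\le\alpha<1}(1-\alpha)C_\alpha\;\le\;R_*\;\le\;\sup_{0<\alpha<1}(1-\alpha)C_\alpha.
\end{equation}
These bounds can still differ by a factor of two. This happens, for instance, when $A=B$ has $q\geq3$ letters and the output is uniform over the letters other than the input, since then $C_\alpha=\log\frac q{q-1}$ for every $\alpha$.

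The difficulty is that $R_*$ may lie below the critical rate, where the random coding and sphere packing exponents differ. The straight-line bound of Shannon, Gallager and Berlekamp~\cite{SGB} narrows the gap there, and closes it in the limit of very noisy channels. For a fixed channel, the published exact results known to us at positive rates in this range concern particular examples. Building on distance distribution bounds of Kalai and Linial~\cite{KL} and Litsyn~\cite{Lit}, Barg and McGregor~\cite{BM} showed that the random coding exponent is exact on an interval below the critical rate for a range of binary symmetric and Gaussian channels. Burnashev~\cite{Bur} extended this to every binary symmetric channel (BSC). For a general DMC, even pairwise error probabilities are not governed by an additive distance; see Dalai~\cite{Dal}.

\subsection{Outline of main results}

Our main result is Theorem~\ref{thm:main}. Its first part states that, for an absolute constant $K$, every DMC with $c\le1/5$, and every $\epsilon\in(0,1)$,
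\begin{equation}\label{eq:intro1}
\frac{L-K\Delta(L)}{\Gamma}\le n^*(W,\epsilon)\le\frac L\Gamma+1.
\end{equation}
The ratio of the two bounds tends to one as $\epsilon\downarrow0$, uniformly over these channels. No symmetry or positivity is assumed, and the alphabets may be arbitrarily large. The theorem also replaces the factor two in~\eqref{eq:VK} by a smaller explicit factor whenever $c<1$. Finally, it shows that for each $\theta>0$ and {\em every} DMC,
\begin{equation}\label{eq:intro2}
\frac{L-K_\theta\Delta(L)}{\Gamma}-(1+\theta)\log_2\frac1\epsilon\le n^*(W,\epsilon)\le\frac L\Gamma+1,
\end{equation}
where $K_\theta$ depends only on $\theta$. The coefficient $1+\theta$ cannot be replaced by any number below~1.

Section~\ref{s:prelim} collects the standard facts we need. Section~\ref{s:error} proves the underlying converse, Theorem~\ref{thm:error}. A linear programming bound shows that the pairwise error probabilities of any large code have a large sum. An entropy inequality then shows that, if this sum greatly overcounts the error event, the error probability is large anyway. The sample complexity bounds follow in Section~\ref{s:sc}, and Section~\ref{s:limits} explains why~\eqref{eq:intro1} does not extend to all channels.

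\section{Preliminaries for DMCs}\label{s:prelim}

\subsection{Error exponents and capacities}

Gallager's function and the random coding exponent are
$$E_0(\rho)=\max_P\Big[-\log\sum_y\Big(\sum_xP(x)W_x(y)^{\frac1{1+\rho}}\Big)^{1+\rho}\Big],\qquad E_r(R)=\max_{0\le\rho\le1}[E_0(\rho)-\rho R].$$
We write $D$ for relative entropy and $D_\alpha(P\|Q)=\frac1{\alpha-1}\log\sum_yP(y)^\alpha Q(y)^{1-\alpha}$. The following facts are classical~\cite{Gal,Csi}.

\begin{proposition}[Random coding and R\'enyi centers]\label{prop:classical}
\hfill
\begin{itemize}
\item[$(i)$] For $n\ge1$ and $0<R<\log|A|$, some code has $M\ge e^{nR}$ and $P_e\le e^{-nE_r(R)}$.
\item[$(ii)$] $E_0$ is continuous and nondecreasing. For the $b$-fold product channel $W^b$ it is multiplied by~$b$.
\item[$(iii)$] For $\rho>0$ and $\alpha=1/(1+\rho)$, we have $E_0(\rho)=\rho C_\alpha=\min_Q\max_x\rho D_\alpha(W_x\|Q)$.
\end{itemize}
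\end{proposition}

It follows that
\begin{equation}\label{eq:Gamma}
\Gamma=\max_{0\le\rho\le1}\frac{E_0(\rho)}{1+\rho},\qquad E_r(\Gamma)=\Gamma,\qquad\frac C2\le\Gamma\le C.
\end{equation}

\subsection{Tilted channels}

For $\rho\in(0,1]$, fix a minimizer $Q_\rho$ in Proposition~\ref{prop:classical}$(iii)$. Let $V_x^\rho$ be the distribution proportional to $W_x^\alpha Q_\rho^{1-\alpha}$, and put $e_\rho(x)=D(V_x^\rho\|W_x)$ and $r_\rho(x)=D(V_x^\rho\|Q_\rho)$. On the support of $V_x^\rho$,
\begin{equation}\label{eq:pointwise}
\log\frac{V_x^\rho}{W_x}+\rho\log\frac{V_x^\rho}{Q_\rho}=\rho D_\alpha(W_x\|Q_\rho).
\end{equation}
Taking expectations gives
\begin{equation}\label{eq:er}
e_\rho(x)+\rho r_\rho(x)\le E_0(\rho)\le C.
\end{equation}

\begin{lemma}[Typical sets]\label{lem:typical}
Suppose $C\le\log2$. Take $k\le n$ letters $x_i$ and parameters $\rho_i\in[\rho,1]$, where $\rho>0$. Let ${\bf W},{\bf V},{\bf Q}$ be the products of the $W_{x_i}$, $V_{x_i}^{\rho_i}$, $Q_{\rho_i}$, respectively. There is a subset $F$ of the support of ${\bf V}$, with ${\bf V}(F)\ge3/4$, on which
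$$\Big|\log\frac{\bf V}{\bf W}-\sum_ie_{\rho_i}(x_i)\Big|\le3\sqrt n,\qquad\Big|\log\frac{\bf V}{\bf Q}-\sum_ir_{\rho_i}(x_i)\Big|\le\frac{3\sqrt n}\rho.$$
\end{lemma}

\pf Under $V_x^\rho$, the variable $X=\log(V_x^\rho/W_x)$ has $\E e^{-X}\le1$. By~\eqref{eq:pointwise} and Jensen's inequality, $\E e^X\le e^C\le2$. Since $X^2\le e^X+e^{-X}-2$, its variance is at most~1. By~\eqref{eq:pointwise} again, $\log(V_x^\rho/Q_\rho)$ has variance at most $\rho^{-2}$. Apply these bounds in each coordinate and use Chebyshev's inequality twice.\qed

At $\rho=1$ we write $Q,V_x,r(x)$ for $Q_1,V_x^1,r_1(x)$, so $0\le r(x)\le C$. Consider the unit vectors $\psi_x=\sqrt{W_x}$ and $m=\sqrt Q$ in ${\mathbb R}^B$, and set
$$t=e^C-1,\qquad a_x=\ip{\psi_x}m.$$
Then $V_x=\psi_xm/a_x$, and $a_x^{-2}\le e^C=1+t$ by the choice of $Q$. Hence $\psi_x=a_x(m+\sqrt t\,w_x)$ for some $w_x\perp m$ with $\|w_x\|\le1$. If $c<1$, then $t<1$ and
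\begin{equation}\label{eq:Z}
\ip{\psi_x}{\psi_{x'}}=a_xa_{x'}(1+t\ip{w_x}{w_{x'}})\ge e^{-C}(1+t\ip{w_x}{w_{x'}})\ge\frac{1-t}{1+t}.
\end{equation}
The error probabilities of two messages $j\ne j'$ add up to at least $\sum_y\min\{W_j,W_{j'}\}\ge\frac12(\sum_y\sqrt{W_jW_{j'}})^2$. Averaging over pairs, every code with $M\ge2$ satisfies
\begin{equation}\label{eq:two}
P_e\ge\frac14\Big(\frac{1-t}{1+t}\Big)^{2n}.
\end{equation}

\section{New error probability bounds}\label{s:error}

For $0<c<1$, define the following functions of the cutoff rate alone:
\begin{equation}\label{eq:g}
g=h\Big(\frac{1-\sqrt{1-t^2}}2\Big),\qquad\gamma=C+0.04\,t,\qquad\mu=0.6-0.1\,t.
\end{equation}
Here $g$ is the first linear programming bound~\cite{MRRW} on the rate of binary codes of relative distance $(1-t)/2$.

\begin{theorem}[Alphabet-free converse]\label{thm:error}
For each $\delta>0$ there is a constant $K_\delta$ with the following property. If $\delta\le C\le\log2-\delta$ and $R\ge g+\delta$, then every code of blocklength $n\geq1$ with $M\ge e^{nR}$ satisfies
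$$-\log P_e\le n\max\big\{E_r(R),\;\gamma+g+\delta-(1+\mu)R\big\}+K_\delta\Delta(n).$$
\end{theorem}

\noindent{\bf N.B.} In this section and in Appendices~\ref{app:pairs} and~\ref{app:one}, we assume $\delta\le C\le\log2-\delta$ and put $g'=g+\delta/2$. The letter $K$ denotes constants that may change from line to line. These constants, and the thresholds implicit in ``large $n$'' and ``small $\xi$'', depend only on $\delta$. We allow repeated codewords, and we allow the decoder to return a value that is not a message. Since maximum likelihood decoding minimizes $P_e$, we may take decoders to be deterministic.

\subsection{A low-rate bound}

We need two lemmas. The first, proved in Appendix~\ref{app:pairs}, bounds the sum of all pairwise error probabilities from below.

\begin{lemma}[Total pairwise overlap]\label{lem:pairs}
For large $n$, any $N\ge e^{ng'}$ words of length $n$ satisfy
$$\sum_{j\ne j'}\sum_{y\in B^n}\min\{W_j(y),W_{j'}(y)\}\ge N^2e^{-nC-K\Delta(n)}.$$
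\end{lemma}

The second, proved in Appendix~\ref{app:one}, concerns a single use of the channel. It will be applied when many codewords compete for the same output.

\begin{lemma}[One-coordinate bound]\label{lem:one}
Let $x_1,\ldots,x_N\in A$, let $T_1,\ldots,T_N$ be disjoint subsets of $B$, and put $\phi_j=\psi_{x_j}{\bf1}_{B\setminus T_j}$. Let $\omega_j\ge0$ be such that $b=\sum_j\omega_j\phi_j$ is a unit vector, and let $(J,Y)$ have distribution $G(j,y)=\omega_j\phi_j(y)b(y)$. If $\xi>0$ is small and $\max_jG(J=j)\le\xi^2$, then
$$\E\big[D(G(\cdot|J)\|W_{x_J})\,{\bf1}\{Q(T_J)\le\xi\}\big]\le\gamma-\mu\,\E r(x_J)+K\xi^{1/4}.$$
\end{lemma}

Fewer than $1/\xi$ indices have $Q(T_j)>\xi$, so the event omitted in the lemma has probability at most $\xi$.

\begin{proposition}[Low-rate converse]\label{prop:low}
Consider a code of any blocklength $n\ge1$ with at least $2e^{ng'}$ codewords, each satisfying $\sum_ir(x_i)\ge s$. Then
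$$-\log P_e\le\max\{n(C-g'),\;n\gamma-\mu s\}+K\Delta(n).$$
\end{proposition}

\pf The maximum is nonnegative because $s\le nC$, so by~\eqref{eq:two} we may assume $n$ is large. Keep the decoder $d$ and the better half of the codewords. This leaves $N\ge e^{ng'}$ words, each with error probability at most $2P_e$. For $y\in B^n$ put
$$S(y)=\sum_{j\ne d(y)}\sqrt{W_j(y)},\qquad\Sigma=\sum_yS(y)^2.$$
Separating the pairs that involve $d(y)$ gives $\sum_{j\ne j'}\min\{W_j(y),W_{j'}(y)\}\le2S(y)^2$. By Lemma~\ref{lem:pairs},
\begin{equation}\label{eq:Sigma}
\Sigma\ge N^2e^{-nC-K\Delta(n)}.
\end{equation}
Let $(J,Y)$ have the distribution
$$G(j,y)=\Sigma^{-1}\sqrt{W_j(y)}\,S(y)\,{\bf1}\{j\ne d(y)\},$$
which is supported on the error event. Its conditional collision probability is
$$\chi:=\E\sum_jG(j|Y)^2=\frac1\Sigma\sum_y\sum_{j\ne d(y)}W_j(y)\le\frac{2NP_e}\Sigma.$$
If $\chi>n^{-20}$, then~\eqref{eq:Sigma} gives $P_e\ge e^{-n(C-g')-K\Delta(n)}$, as required.

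Suppose instead that $\chi\le n^{-20}$. Let $Y_{-i}$ be $Y$ with coordinate $i$ deleted, and let ${\cal D}_i$ be the relative entropy of the conditional law of $Y_i$ given $(J,Y_{-i})$ with respect to $W_{x_i(J)}$. Then
\begin{equation}\label{eq:Han}
-\log(2P_e)\le\E\,D(G(\cdot|J)\|W_J)\le\sum_{i=1}^n\E\,{\cal D}_i.
\end{equation}
The first inequality holds because $G(\cdot|j)$ is supported on a set of $W_j$-probability at most $2P_e$. The second is the tensorization of entropy~\cite[Chapter~4]{BLM}: expand by the chain rule, and note that by convexity further conditioning increases each term.

Take $\xi=n^{-4}$ and fix $i$. Given $Y_{-i}=y_{-i}$, the pair $(J,Y_i)$ has the form considered in Lemma~\ref{lem:one}, with $T_j=\{y_i:d(y)=j\}$ and $\omega_j$ proportional to $\prod_{i'\ne i}\psi_{x_{i'}(j)}(y_{i'})$. Let ${\cal B}_i$ be the event that $\max_jG(j|Y_{-i})>\xi^2$ or $Q(T_J)>\xi$. Jensen's inequality gives $\E\sum_jG(j|Y_{-i})^2\le\chi$, so
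$$G({\cal B}_i)\le\chi/\xi^4+\xi\le2n^{-4}.$$
The right-hand side in Lemma~\ref{lem:one} is always nonnegative. Averaging the lemma over $y_{-i}$ therefore gives
\begin{equation}\label{eq:good}
\E[{\cal D}_i{\bf1}_{{\cal B}_i^c}]\le\gamma-\mu\,\E r(x_i(J))+K/n.
\end{equation}

To bound the contribution of ${\cal B}_i$, let $f=NG(j,y)/W_j(y)$, and let $f_i$ be the corresponding ratio of the marginals on $(j,y_{-i})$. Then $\E f\le N^2/\Sigma$ and $\E[1/f_i]\le1$. Since ${\cal D}_i=\E[\log(f/f_i)\,|\,J,Y_{-i}]$, the Jensen and Cauchy--Schwarz inequalities and~\eqref{eq:Sigma} give
$$\E e^{{\cal D}_i/2}\le\E\sqrt{f/f_i}\le N/\sqrt\Sigma\le e^n.$$
Using ${\cal D}_i\le4n+2e^{{\cal D}_i/2-2n}$, we obtain $\E[{\cal D}_i{\bf1}_{{\cal B}_i}]\le8n^{-3}+2e^{-n}$. Together with~\eqref{eq:Han} and~\eqref{eq:good}, this yields $-\log P_e\le n\gamma-\mu s+K$.\qed

\subsection{Proof of Theorem~\ref{thm:error}}

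By~\eqref{eq:two} we may assume $n$ is large. The claimed bound is nonincreasing in $R$, so we may also assume $nR=\log M$. Put $\sigma=3\sqrt n$ and $T=nR-3\sigma$. Call a codeword {\em light} if $\sum_ir(x_i)\le T$, and {\em heavy} otherwise.

\medskip\noindent{\em Case 1: At least half of the codewords are light.}
We use a version of Augustin's proof of the sphere packing bound; see~\cite{Nak}. Start with the parameters $\rho_1=\cdots=\rho_n=1$. At each step multiply one of them by $1-1/n$, visiting the coordinates cyclically. After $s$ steps the smallest is $\rho(s)=(1-1/n)^{\lceil s/n\rceil}$. For a light codeword, let
$$H_s=\sum_ir_{\rho_i}(x_i)+\sigma/\rho(s),$$
evaluated after $s$ steps. As $H_0\le nR-2\sigma$ and $H_s\to\infty$, there is an $s$ with $H_s\le nR-2\sigma<H_{s+1}$.

For this $s$, write $\rho=\rho(s)$, $\bar\rho=\max_i\rho_i$ and $\bar r=\sum_ir_{\rho_i}(x_i)$. By~\eqref{eq:er}, $\rho(H_{s+1}-H_s)\le(n+\sigma)/(n-1)\le2$ and $\rho\bar r\le nC$. Consequently,
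\begin{equation}\label{eq:cross}
\rho\bar r\ge\rho nR-3\sigma-2,\qquad\sigma\le\rho nR\le n.
\end{equation}
Since $\bar\rho-\rho\le\rho/(n-1)$, another application of~\eqref{eq:er} gives
$$\sum_ie_{\rho_i}(x_i)\le nE_0(\bar\rho)-\rho\bar r\le nE_r(R)+3\sigma+4.$$

The second part of~\eqref{eq:cross} leaves at most $n^3$ possible values of $s$. So $M'\ge M/(2n^3)$ codewords share the same $s$, and hence the same product measure ${\bf Q}$. For each of them take ${\bf V}_j$ and $F_j$ from Lemma~\ref{lem:typical}. On $F_j$ we have ${\bf V}_j\le Me^{-2\sigma}{\bf Q}$. The decoding regions are disjoint, so
$$\sum_j{\bf V}_j(F_j\cap\{d=j\})\le Me^{-2\sigma}\le M'/4,$$
and therefore $\sum_j{\bf V}_j(F_j\cap\{d\ne j\})\ge M'/2$. On $F_j$ we also have $W_j\ge{\bf V}_je^{-nE_r(R)-4\sigma-4}$. Thus $-\log P_e\le nE_r(R)+K\sqrt n$.

\medskip\noindent{\em Case 2: At least half of the codewords are heavy.}
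We split the block in two, as in the straight-line bound~\cite{SGB}. Given a heavy codeword, arrange the coordinates on a circle. Start just after a minimum of the partial sums of $r(x_i)-\frac1n\sum_{i'}r(x_{i'})$. Then every initial arc $I$, of length $l$ say, satisfies
\begin{equation}\label{eq:arc}
\sum_{i\in I}r(x_i)\ge\frac ln\sum_{i=1}^nr(x_i)\ge lR-3\sigma.
\end{equation}
The quantity $lg'+\sum_{i\notin I}r(x_i)$ exceeds $T$ at $l=0$, is at most $T$ at $l=n$, and falls by less than~1 at each step. Hence, for some $l\ge1$,
$$r^*-1<\sum_{i\notin I}r(x_i)\le r^*:=T-lg'.$$
There are at most $n^2$ arcs, so $M'\ge M/(2n^2)$ codewords share the same arc $I$.

Apply Lemma~\ref{lem:typical} to these codewords on the coordinates outside $I$, with all $\rho_i=1$. On $F_j$ we get
$${\bf V}_j\le{\bf Q}\,e^{r^*+\sigma},\qquad{\bf W}_j={\bf Q}\Big(\frac{{\bf V}_j}{\bf Q}\Big)^2\prod_{i\notin I}a_{x_i(j)}^2\ge{\bf Q}\,e^{-(n-l)C+2r^*-2\sigma-2}.$$
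For an output string $y$ on these coordinates, let ${\cal L}(y)=\{j:y\in F_j\}$. The first bound gives
$$\sum_y{\bf Q}(y)|{\cal L}(y)|\ge\tfrac34M'e^{-r^*-\sigma}\ge4e^{lg'}.$$
So the lists of size at least $2e^{lg'}$ contribute at least half of this sum.

For each such $y$, the words in ${\cal L}(y)$ restricted to $I$, with the decoder $d(y,\cdot)$, form a code of blocklength $l$. By~\eqref{eq:arc} and Proposition~\ref{prop:low}, its average error probability is at least
$$P_0=\exp\big(-l\max\{C-g',\gamma-\mu R\}-K\Delta(n)\big).$$
Summing over $y$ with the lower bound on ${\bf W}_j$ gives $MP_e\ge\frac38M'e^{-(n-l)C+r^*-3\sigma-2}P_0$. Therefore
$$-\log P_e\le n(C-R)+l\max\{0,\;\gamma+g'-C-\mu R\}+K\Delta(n).$$
The theorem follows since $l\le n$ and $C-R\le E_r(R)$.\qed

\section{Sample complexity of DMCs}\label{s:sc}

\subsection{Nonasymptotic bounds}

In the notation of~\eqref{eq:g}, let
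$$\varphi=\max\Big\{g,\;\frac{\gamma+g}{2+\mu}\Big\}.$$
The next lemma is verified in Appendix~\ref{app:phi}.

\begin{lemma}[Size of $\varphi$]\label{lem:phi}
For $0<c<1$ we have $\varphi\le C/(2-c)$. If $c\le1/5$, then $g+0.04t\le(\mu/2-0.001)C$ and $\varphi\le0.4997\,C$.
\end{lemma}

\begin{theorem}[Sharp sample complexity of DMCs]\label{thm:main}
For every DMC $W$ and every $\epsilon\in(0,1)$,
$$n^*(W,\epsilon)\le\frac L\Gamma+1,$$
and the following lower bounds hold.
\begin{itemize}
\item[$(a)$] If $c\le1/5$, then, with an absolute constant $K$,
$$n^*(W,\epsilon)\ge\frac{L-K\Delta(L)}\Gamma.$$
\item[$(b)$] If $0<\delta\le C\le\log2-\delta$, then, with $K_\delta$ depending only on $\delta$,
$$n^*(W,\epsilon)\ge\frac{L-K_\delta\Delta(L)}{\max\{\Gamma,\varphi+\delta\}}.$$
\item[$(c)$] For any cutoff rate and any $\theta>0$, with $K_\theta$ depending only on $\theta$,
$$n^*(W,\epsilon)\ge\frac{L-K_\theta\Delta(L)}\Gamma-(1+\theta)\log_2\frac1\epsilon.$$
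\end{itemize}
\end{theorem}

\pf The upper bound is Proposition~\ref{prop:classical}$(i)$ with $R=\Gamma$ and $n=\lceil L/\Gamma\rceil$.

Part $(b)$. Put $U=\max\{\Gamma,\varphi+\delta\}$ and $n=n^*(W,\epsilon)$. We may assume $nU<L$. A code attaining $n^*$ then has $M\ge e^{nU}$ and $P_e\le e^{-L}$. By~\eqref{eq:Gamma} and the definition of $\varphi$,
$$U\ge g+\delta,\qquad E_r(U)\le U,\qquad\gamma+g+\delta-(1+\mu)U\le U.$$
Theorem~\ref{thm:error} with $R=U$ gives $L\le nU+K_\delta\Delta(n)$. Since $n\le L/\delta$, the claim follows after enlarging $K_\delta$.

Part $(a)$. If $1/10\le c\le1/5$, take $\delta=10^{-5}$ in part~$(b)$. Lemma~\ref{lem:phi} gives $\varphi+\delta\le C/2\le\Gamma$, which proves the claim in this range. If $c<1/10$, let $b=\lfloor1/(5c)\rfloor$. The channel $W^b$ has cutoff rate $bc\in[1/10,1/5]$ bits, and its value of $\Gamma$ is $b\Gamma\le1$. Padding a code to a length divisible by $b$ shows that
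$$n^*(W,\epsilon)\ge b\,\big(n^*(W^b,\epsilon)-1\big)\ge\frac{L-K\Delta(L)-1}\Gamma.$$
This step uses the fact that $K$ does not depend on the alphabets.

Part $(c)$. For $c\le1/5$ use part~$(a)$. For $c\ge1/(1+\theta)$ use~\eqref{eq:VK}, noting that~\eqref{eq:Gamma} gives $L/C\ge L/\Gamma-L/C$, and that $L/C\le(1+\theta)\log_2(1/\epsilon)$. In the remaining range $\varphi$ is bounded away from zero. So we can choose $\delta$, depending only on $\theta$, such that part~$(b)$ applies and $1/(\varphi+\delta)\ge1/\varphi-\theta$. Finally, Lemma~\ref{lem:phi} gives
$$\frac1\varphi\ge\frac2C-\frac1{\log2}\ge\frac1\Gamma-\frac1{\log2},$$
and the claim follows from part~$(b)$.\qed

\noindent{\bf Remarks.}
\begin{enumerate}
\item {\em What is new.} The upper bound is implicit in~\cite[Theorem~4.3]{VK}; the contribution here is the lower bounds. For a fixed BSC, the asymptotic form of part~$(a)$ also follows from~\cite{BM,Bur}, over a wider range of cutoff rates.

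\item {\em The remaining factor.} For $c<1$, part~$(b)$ leaves an asymptotic factor of at most $\max\{1,2\varphi/C\}\le2/(2-c)<2$. This is below $1.08$, $1.24$ and $1.52$ at $c=0.3$, $0.5$ and $0.75$, respectively.

\item {\em Optimality.} The noiseless binary channel has $c=1$, $n^*=\lceil\log_2(1/\epsilon)\rceil$ and $L/\Gamma=2\log_2(1/\epsilon)$. So the factor two is attained at $c=1$, and the coefficient $1+\theta$ in part~$(c)$ cannot be lowered below~1.

\item {\em Maximal error.} The sample complexity for the maximal error probability lies between $n^*(W,\epsilon)$ and $n^*(W,\epsilon/2)$~\cite[Proposition~3.1]{VK}. It therefore obeys the same bounds, with $L+\log2$ in the upper bound.

\item {\em Constants.} The constants are effective but very large. For moderate $\epsilon$, the lower bound in~\eqref{eq:VK} remains the better numerical estimate.
\end{enumerate}

\subsection{The actual rate and more general target rates}

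The ratio $L/n^*$ is called the actual communication rate in~\cite{VK}, where its convergence is proved assuming that the reliability function exists as a limit at $R_*$. That paper also defines $n^*(W,\epsilon;\beta)$ by requiring $M\ge e^{n\beta}/\epsilon$. For $\beta$ strictly between zero and the Shannon capacity, \cite[Theorem~4.3]{VK} gives
$$n^*(W,\epsilon;\beta)\le\frac L{\Gamma_\beta}+1,\qquad\Gamma_\beta=\max_{0\le\rho\le1}\frac{E_0(\rho)-\rho\beta}{1+\rho},$$
and a matching lower bound is left open.

\begin{corollary}[Exact rates]
Suppose $c\le1/5$. Then the best error probability at rate $R$ is $e^{-nE_r(R)+o(n)}$ whenever $C/2\le R<\log|A|$. Moreover, as $\epsilon\downarrow0$,
$$\frac L{n^*(W,\epsilon)}\to\Gamma,\qquad\frac L{n^*(W,\epsilon;\beta)}\to\Gamma_\beta.$$
In particular, the Chernoff rate is $R_*=\Gamma$.
\end{corollary}

\pf Take $\delta=0.001C$. For $R\ge C/2$, Lemma~\ref{lem:phi} gives $R\ge g+\delta$ and $\gamma+g+\delta-(1+\mu)R\le C-R\le E_r(R)$. Theorem~\ref{thm:error} and Proposition~\ref{prop:classical}$(i)$ now give the first claim. The first limit is Theorem~\ref{thm:main}$(a)$.

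For the second limit, let $R=\beta+\Gamma_\beta$, so that $E_r(R)=\Gamma_\beta$ and $R\ge(C+\beta)/2$. If $n=n^*(W,\epsilon;\beta)$ is less than $L/\Gamma_\beta$, then the corresponding code has $M\ge e^{nR}$. Theorem~\ref{thm:error} then gives $L\le n\Gamma_\beta+K_\delta\Delta(n)$.\qed

For the example following~\eqref{eq:VK2}, this gives $R_*=\frac12\log\frac q{q-1}$ for all $q\ge8$.

\subsection{Channels with a large cutoff rate}\label{s:limits}

One would like an exact formula for every DMC. The next result shows that $\Gamma$ is not such a formula, that no function of the capacities $C_\alpha$ can reduce the factor two over all channels, and that the general problem contains the zero-error capacity problem.

\begin{proposition}[Obstructions]
\hfill
\begin{itemize}
\item[$(a)$] The binary erasure channel with erasure probability $1/6$ has $c=\log_2(12/7)<0.78$ and $\limsup_{\epsilon\downarrow0}n^*/L<1/\Gamma$.
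\item[$(b)$] For each integer $q\ge2$ there are two DMCs with $C_\alpha=\log q$ for all $\alpha\in(0,1)$, such that $n^*/L\to1/\log q$ for the first and $\liminf n^*/L\ge2/\log(2q)$ for the second.
\item[$(c)$] For each finite graph, with Shannon capacity $\Theta$, there are an explicit DMC and an explicit integer $q$ such that $n^*/L\to1/\log(q\Theta)$.
\end{itemize}
\end{proposition}

\pf Part $(a)$. Here $E_0(\rho)=-\log(\frac16+\frac562^{-\rho})$ is concave and $E_0'(1)=\frac57\log2>C/2$, so $\Gamma=C/2$. Gallager's expurgated bound~\cite[Section~5.7]{Gal} provides, for each $\rho\ge1$, codes with
$$P_e\le(4M)^\rho e^{-nE_x(\rho)},\qquad E_x(\rho)=\rho\log\frac2{1+6^{-1/\rho}}.$$
Thus $\liminf L/n^*\ge E_x(\rho)/(1+\rho)$. Since $E_x(1)=C$ and $E_x'(1)=\log2-h(1/7)>0.28>C/2$, this exceeds $C/2$ for some $\rho>1$.

In the other two parts we use the maximal error probability, as Remark~4 permits.

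Part $(b)$. The first channel is the noiseless $q$-ary channel. The second has $2q$ inputs, and on input $x$ it outputs the unordered pair $\{x,x'\}$, with $x'$ uniform over the other inputs. Uniform input and output distributions show that $C_\alpha=\log q$. If $M>(2q)^{\lceil n/2\rceil}$, two codewords agree in their first $\lceil n/2\rceil$ places, and one of them has error probability at least $\frac12(2q)^{-n/2}$. So every admissible code has $\epsilon\ge\frac12(2q)^{-\lceil n/2\rceil}$.

Part $(c)$. Take a channel whose confusability graph is the given graph, and choose $q\ge2$ so that its nonzero transition probabilities are at least $1/q$. Use it in parallel with a noiseless $q$-ary channel. The largest zero-error code has size $M_n=(q\Theta)^{n+o(n)}\ge q^n$. In any larger code, some output string has probability at least $q^{-n}$ under two codewords. So the smallest $\epsilon$ attainable at blocklength $n$ lies between $1/(2M_n)$ and $1/M_n$.\qed

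The largest cutoff rate up to which $n^*\sim L/\Gamma$ holds for all channels therefore lies between $0.2$ and $0.78$ bits. We have not determined it.

\appendix

\section{Proof of Lemma~\ref{lem:pairs}}\label{app:pairs}

We follow the linear programming approach of~\cite{MRRW,KL,Lit}. Two further devices make it apply to arbitrary channels. A positive semidefinite (PSD) kernel selects pairs whose overlap is close to their Bhattacharyya coefficient, and multilinear extension transfers inequalities from the binary cube. Write $\Delta=\Delta(n)$ and $\kappa_i(j,j')=\ip{w_{x_i(j)}}{w_{x_i(j')}}\in[-1,1]$.

\medskip\noindent{\em Step 1: Balanced pairs.}
For letters $x,x'$, let $Z=\ip{\psi_x}{\psi_{x'}}$, let $Y$ have distribution $\psi_x\psi_{x'}/Z$, and put $\Lambda=\log(\psi_x(Y)/\psi_{x'}(Y))$. By~\eqref{eq:Z}, $\E e^{|\Lambda|}\le2/Z\le K$.

Let $\vartheta$ be the triangular wave of period $4\log n$ with $\vartheta(v)=v$ for $|v|\le\log n$. Its Fourier series $\sum_k\beta_k\sin(\omega_kv)$ has $\sum_k|\beta_k|=\log n$. Also $|v-\vartheta(v)|\le2e^{|v|}/n$, so $|\E\Lambda-\E\vartheta(\Lambda)|\le K/n$. The kernel
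$$H_\omega(x,x')=\sum_y\psi_x(y)^{1+\ii\omega}\,\psi_{x'}(y)^{1-\ii\omega}$$
is Hermitian PSD with unit diagonal, and $\E\sin(\omega\Lambda)={\rm Im}\,H_\omega/Z$. Expanding $1/Z$ as a geometric series using~\eqref{eq:Z},
$$\E\vartheta(\Lambda)=\sum_k\sum_{l\ge0}\beta_k(-t)^l\,{\rm Im}\Big[\frac{\ip{w_x}{w_{x'}}^lH_{\omega_k}(x,x')}{a_xa_{x'}}\Big].$$
Each bracket is PSD by the Schur product theorem. A negative sign can be absorbed by conjugating the bracket. Hence $\E\vartheta(\Lambda)={\rm Im}\,H(x,x')$ for a Hermitian PSD kernel $H$ with diagonal at most $K_0\log n$, where $K_0=(1+t)/(1-t)$. The matrix
$$\zeta(j,j')=\frac1{K_0n\log n}\sum_{i=1}^nH(x_i(j),x_i(j'))$$
is thus PSD, with entries of modulus at most~1.

Call $(j,j')$ {\em balanced} if $|{\rm Im}\,\zeta(j,j')|\le\pi/\Delta$. Let $\Lambda_1,\ldots,\Lambda_n$ be independent copies of $\Lambda$ for the letter pairs $(x_i(j),x_i(j'))$. For a balanced pair, their sum has mean at most $K\Delta$ in modulus and variance at most $Kn$. Jensen's inequality and~\eqref{eq:Z} then give
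\begin{equation}\label{eq:balanced}
\sum_y\min\{W_j,W_{j'}\}=\E\big[e^{-|\sum_i\Lambda_i|}\big]\prod_i\ip{\psi_{x_i(j)}}{\psi_{x_i(j')}}\ge e^{-nC-K\Delta}\prod_i(1+t\kappa_i).
\end{equation}

To detect balanced pairs, write $\Delta\zeta=X+\ii Y$ and define, entrywise,
$$\Omega=\frac\pi4\int_{-1}^1|\sin\pi v|\,e^{X+\ii vY}\,dv=e^X\,\frac{\pi^2(1+\cos Y)}{2(\pi^2-Y^2)}.$$
The weight $\frac\pi4|\sin\pi v|$ is a probability density, and $X+\ii vY=\frac\Delta2[(1+v)\zeta+(1-v)\bar\zeta]$ is PSD. Expanding the exponential, and then inspecting the sign of the closed form, shows that
\begin{equation}\label{eq:Omega}
(\Omega(j,j')-1)_{j,j'}\text{ is PSD},\qquad\Omega(j,j')\le e^\Delta\,{\bf1}\{(j,j')\text{ is balanced}\}.
\end{equation}

\medskip\noindent{\em Step 2: A function on the cube.}
For functions of $z\in\{-1,1\}^n$, write $f\succeq f'$ if the multilinear expansion of $f-f'$ has nonnegative coefficients. This order is preserved under multiplication by any function that is $\succeq0$. Put
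$$\lambda=\sqrt{\Delta/n},\qquad\tau=\tanh({\rm artanh}\,t-\lambda),\qquad p=\tfrac12\big(1-\sqrt{1-\tau^2}\big),\qquad k=\lfloor pn\rfloor.$$
For large $n$, $t/2\le\tau\le t$. Let $s=\sum_iz_i$, let $S_l$ be the elementary symmetric polynomial of degree $l$ in $z$, and define
$$F_0=S_k^2\Big/\binom nk,\qquad F=e^{\lambda(s-\tau n)}F_0.$$
Clearly $F_0\succeq1$ and $0\le F\le e^{\lambda n}\binom nk\le e^{\lambda n+ng}$. We claim that
\begin{equation}\label{eq:F}
F\succeq n^{-2}F_0,\qquad F\le e^{-2\Delta}F_0+e^{K\Delta}\prod_i(1+tz_i).
\end{equation}

For the first claim we count walks, as in~\cite{LL}. Let $x=\lambda\tau n/2$ and $\nu=\lfloor x\rfloor$, so that $2k+\nu\le n$ for large $n$. Expand $s^{2\nu}S_k$ using $sS_l=(l+1)S_{l+1}+(n-l+1)S_{l-1}$. Keep only the walks from level $k$ back to level $k$ that never go below $k$. There are $(2\nu)!/(\nu!(\nu+1)!)$ of them. Each step from $l$ to $l+1$, with its matching step down, has weight
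$$(l+1)(n-l)\ge(k+1)(n-k)\ge p(1-p)n^2=(\tau n/2)^2.$$
Therefore
$$e^{\lambda s}S_k\succeq\frac{(\lambda s)^{2\nu}}{(2\nu)!}S_k\succeq\frac1{\nu+1}\Big(\frac{x^\nu}{\nu!}\Big)^2S_k\succeq n^{-2}e^{\lambda\tau n}S_k,$$
where the last step uses Stirling's formula and $x=o(n)$. Multiplying by $e^{-\lambda\tau n}S_k/\binom nk$ proves the first claim.

The second claim is immediate when $s<n(\tau-2\lambda)$, so suppose $s\ge n(\tau-2\lambda)$. Apply Cauchy's estimate to the coefficient of $u^k$ in $\prod_i(1+uz_i)$, on the circle $|u|^2=p/(1-p)$. Together with Stirling's formula, it gives
$$F_0\le\frac{\max_{|v|\le\tau}\prod_i(1+vz_i)}{\binom nkp^k(1-p)^{n-k}}\le n\max_{|v|\le\tau}\prod_i(1+vz_i).$$
The derivative of $\sum_i\log(1+vz_i)$ is $(s-nv)/(1-v^2)$. This is nonnegative for $v\le\tau-2\lambda$ and at least $-Kn\lambda$ on $[\tau-2\lambda,\tau]$. Hence $F_0\le e^{K\Delta}\prod_i(1+\tau z_i)$. Finally, the choice of $\tau$ and Hoeffding's lemma give
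$$e^{\lambda(z_i-\tau)}(1+\tau z_i)=e^{-\lambda\tau}(\cosh\lambda+\tau\sinh\lambda)(1+tz_i)\le e^{\lambda^2/2}(1+tz_i).$$
Taking the product over $i$ completes the proof of~\eqref{eq:F}.

\medskip\noindent{\em Step 3: Summing over the code.}
For a function $f$ on the cube, let $f[j,j']=\E f(z)$, where the $z_i$ are independent with means $\kappa_i(j,j')$. This operation preserves pointwise inequalities. If $f\succeq0$, the matrix $f[\cdot,\cdot]$ is PSD, being a nonnegative combination of Schur products of the Gram matrices $\kappa_i$. In particular $\Sigma_0:=\sum_{j,j'}F_0[j,j']\ge N^2$. By~\eqref{eq:Omega} and~\eqref{eq:F},
\begin{align*}
n^{-2}\Sigma_0&\le\sum_{j,j'}F[j,j']\le\sum_{j,j'}\Omega(j,j')F[j,j']\le e^\Delta\sum_{\rm balanced}F[j,j']\\
&\le Ne^{\Delta+\lambda n+ng}+e^{-\Delta}\Sigma_0+e^{K\Delta}\sum_{{\rm balanced},\;j\ne j'}\;\prod_i(1+t\kappa_i(j,j')).
\end{align*}
Since $N\ge e^{n(g+\delta/2)}$, the first two terms total at most $\frac12n^{-2}\Sigma_0$ for large $n$. The last sum is therefore at least $N^2e^{-K\Delta}$, and~\eqref{eq:balanced} proves the lemma.\qed

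\section{Proof of Lemma~\ref{lem:one}}\label{app:one}

We first prove a scalar inequality. Throughout, $\eta=3/80$, and a term containing a logarithm is zero when its prefactor is zero.

\begin{lemma}\label{lem:scalar}
Let $U\ge0$ take finitely many values, with mean $b$, and let ${\cal E}=\E[U\log(U/b)]$. For every number $m\ge0$,
$$b\,{\cal E}+(b-m)^2\ge\E\Big[0.6\Big(Um\log\frac Um-Um+m^2\Big)-\eta(U-m)^2\Big].$$
\end{lemma}

\pf The cases $m=0$ and $b=0$ are trivial. By homogeneity assume $m=1$, and put $s={\cal E}/b\ge0$. Since $\log b\le b-1$, we have $\E[U\log U-U+1]\le bs+(b-1)^2$. Jensen's inequality under the density $U/b$ gives $\E U^2\ge b^2e^s$. So it suffices to show that
$$\tfrac7{16}(b-1)^2+b^2\big(s+\eta(e^s-1)\big)-0.6\,bs\ge0.$$
This quadratic in $b$ has nonpositive discriminant when $0.09s^2\le\frac7{16}(0.4s+\eta(e^s-1))$, which follows from
$$5.5\,s^2\le\tfrac{32}3s+e^s-1.$$
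For $s\le2$ this holds because $e^s-1\ge s$. For $s=3+v$ with $v\ge-1$, we have $e^s\ge20(1+v+v^2/3)$, so the difference of the two sides is at least $\frac76(v-1)^2+\frac13$.\qed

We turn to Lemma~\ref{lem:one}. Let $P(j)=G(J=j)=\omega_j\ip{\phi_j}b$. An index with $P(j)=0$ has $\omega_j\phi_j=0$ and can be discarded. For the others put $u_j=\phi_j/\ip{\phi_j}b$. Then $G(\cdot|j)=u_jb$ and $\sum_jP(j)u_j=b$. Call $j$ {\em good} if $Q(T_j)\le\xi$, and write $\E'f=\sum_{j\;\rm good}P(j)f_j$. As noted after the statement, $\E'1\ge1-\xi$.

\medskip\noindent{\em Step 1: The effect of the sets $T_j$.}
For good $j$ put
$$\tilde a_j=\ip{\phi_j}m,\qquad\tilde r_j=D(\phi_jm/\tilde a_j\,\|\,Q),\qquad k_j=\ip{u_j}m=\tilde a_j/\ip{\phi_j}b.$$
The distribution $\phi_jm/\tilde a_j$ is $V_{x_j}$ conditioned on $B\setminus T_j$, and $\tilde a_j=a_{x_j}(1-V_{x_j}(T_j))$. The density $v=V_{x_j}/Q$ has $\E_Qv^2\le2$, and $|v\log v|\le1+v^{3/2}$. H\"older's inequality gives $V_{x_j}(T_j)\le\sqrt{2\xi}$ and $\E_Q[|v\log v|{\bf1}_{T_j}]\le3\xi^{1/4}$. So, with $\tilde t=t+K\sqrt\xi<1$, every good $j$ satisfies
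\begin{equation}\label{eq:tilde}
\tilde a_j^{-2}\le1+\tilde t,\qquad|\tilde r_j-r(x_j)|\le K\xi^{1/4}.
\end{equation}
Also $0\le\tilde r_j\le\log\tilde a_j^{-2}\le\tilde t$, by Jensen's inequality.

\medskip\noindent{\em Step 2: Two bounds on $k_j$.}
For good $j$, write $\phi_j=\tilde a_j(m+\sqrt{\tilde t}\,\tilde w_j)$ with $\tilde w_j\perp m$ and $\|\tilde w_j\|\le1$. Let $\bar k=\sum_{\rm good}\omega_j\tilde a_j$. Since $\omega_j\ge P(j)$, we have $\bar k\ge(1-\xi)/\sqrt2\ge1/2$. Let $\bar w$ be the mean of the $\tilde w_j$ under $P'(j)=\omega_j\tilde a_j/\bar k$, and put $z_j=\tilde t\ip{\tilde w_j}{\bar w}$. Keeping only the good terms in $b$ gives $\ip{\phi_j}b\ge\tilde a_j\bar k(1+z_j)$. As $|z_j|\le\tilde t\|\bar w\|$, it follows that
\begin{equation}\label{eq:k}
k_j\le\frac2{1-\tilde t},\qquad\E'k^2\le\sum_{\rm good}P'(j)\frac{1-z_j}{1-z_j^2}\le\frac{1-\tilde t\|\bar w\|^2}{1-\tilde t^2\|\bar w\|^2}\le1.
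\end{equation}

\medskip\noindent{\em Step 3: Applying the scalar inequality.}
Let $I_j=\sum_yu_jb\log(u_j/b)$. Directly from the definitions,
\begin{equation}\label{eq:Dj}
D(G(\cdot|j)\|W_{x_j})=-I_j-2\log\ip{\phi_j}b\le\log(1+\tilde t)-(I_j-2\log k_j).
\end{equation}
For each $y$, consider $U=u_J(y){\bf1}\{J\text{ is good}\}$. Let $b'(y)\le b(y)$ be its mean, and let ${\cal E}(y)=\E[U\log(U/b'(y))]\ge0$. Using $b'\log(b'/b)\ge b'-b$ and $\ip b{b'}=\E'1$, we get
$$\E'I=\sum_yb\Big({\cal E}+b'\log\frac{b'}b\Big)\ge\sum_yb'{\cal E}-\xi.$$
We also have
\begin{gather*}
\|b'-m\|^2\le\E'[2-2k]+2\xi,\qquad\|u_j-m\|^2\le\tilde tk_j^2+(k_j-1)^2,\\
\sum_yu_jm\log(u_j/m)=k_j\tilde r_j+k_j\log k_j.
\end{gather*}
Apply Lemma~\ref{lem:scalar} to $U$ and $m(y)$, and sum over $y$. The indices that are not good contribute nonnegative terms on the right, which we drop. This gives
$$\E'[I+2-2k]+3\xi\ge\E'\big[0.6(k\tilde r+k\log k-k+1)-\eta\tilde tk^2-\eta(k-1)^2\big].$$
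By~\eqref{eq:k}, $\xi\ge2\eta\tilde t\,\E'[k^2-1]$. Adding this inequality yields
\begin{equation}\label{eq:Psi}
\E'[I-2\log k]+4\xi\ge\E'[0.6\tilde r-\eta\tilde t+\Psi],
\end{equation}
where
$$\Psi=2(k-1-\log k)+0.6(k\log k-k+1)+0.6\tilde r(k-1)+\eta\tilde t(k^2-1)-\eta(k-1)^2.$$

If $k\ge1$, then by~\eqref{eq:k} the last two terms total at least $-\eta(1-\tilde t)(k-1)^2\ge-2\eta(k-1)^2/k$. The second term is at least $0.3(k-1)^2/k$, so $\Psi\ge0$. If $k=1-v<1$, the first two terms total at least $1.3v^2$. Using $\tilde r\le\tilde t<1$, we then get
$$\Psi\ge1.25v^2-(0.6\tilde r+0.075\tilde t)v\ge-\tfrac15(0.6\tilde r+0.075\tilde t)^2\ge-0.1\,\tilde t\tilde r-0.002\,\tilde t.$$
In both cases the bracket on the right of~\eqref{eq:Psi} is at least $(0.6-0.1\tilde t)\tilde r-0.04\tilde t$. Substituting in~\eqref{eq:Dj}, and using~\eqref{eq:tilde} and $\E'1\ge1-\xi$, proves the lemma.\qed

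\section{Proof of Lemma~\ref{lem:phi}}\label{app:phi}

Let $p=\frac12(1-\sqrt{1-t^2})$. Since $h(p)\le p\log(e/p)$ and $t=2\sqrt{p(1-p)}$,
$$\frac gC\le u(c):=\frac{p\log(e/p)}C=\frac tC\cdot\frac{\sqrt p\,\log(e/p)}{2\sqrt{1-p}}.$$
Both factors increase with $c$ while $p\le1/e$, and in particular for $c\le0.6$. At $c=0.2,0.3,0.4,0.5,0.6$, direct evaluation shows that $u(c)$ is less than $0.2484$, $0.346$, $0.439$, $0.532$, $0.627$, respectively.

For $c\le1/5$, monotonicity gives
$$g/C+0.04\,t/C+0.05\,t\le0.2484+0.0430+0.0075<0.299.$$
This is the stated bound on $g+0.04t$. It implies $(\gamma+g)/(2+\mu)\le(\frac12-\frac{0.001}{2.6})C$. As $g\le C/4$, we get $\varphi\le0.4997C$, which is also less than $C/(2-c)$.

Now let $1/5<c<1$. Tops\o e's inequality $h(p)\le(\log2)(4p(1-p))^{1/\log4}$~\cite{Top} gives $g\le(\log2)\,t^{1/\log2}$. The functions $\log_2(2^c-1)$ and $\log\frac c{2-c}$ both vanish at $c=1$, and their derivatives are $1/(1-2^{-c})$ and $2/(c(2-c))$. The first derivative is at least the second, because $2^v\ge1+v^2$ for $v=1-c\in[0,1]$. Hence $t^{1/\log2}\le c/(2-c)$, and $g\le C/(2-c)$.

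It remains to bound $(\gamma+g)/(2+\mu)$. Since $t\le c$, it suffices to check that
$$\frac gC\le w(c):=\frac{2.6-0.1c}{2-c}-1.058=\frac{0.484+0.958c}{2-c}.$$
For $c\ge0.6$ this follows from $g\le C/(2-c)$. The function $w$ is increasing, and at $c=0.2,0.3,0.4,0.5$ it exceeds $0.37$, $0.45$, $0.54$, $0.64$, respectively. Comparing with the values of $u$ above proves the inequality on each of the four intervals between $0.2$ and $0.6$.\qed

\end{document}
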